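# Suborders and initial segments of the Rudin–Keisler order of P-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume Martin's axiom for σ-centered posets. We prove that a partial order embeds into the P-points, under Rudin–Keisler or Tukey reducibility, if and only if it has size at most $2^{\mathfrak c}$ and each element has at most $\mathfrak c$ predecessors. This settles an embedding problem going back to Blass (1973), in the form posed by Raghavan and Shelah and conjectured by Kuzeljevic and Raghavan. We prove more, from a weaker hypothesis: a natural completion of each such order is isomorphic to an *initial segment* of the Rudin–Keisler order consisting of rapid P-points. In particular, $\mathfrak c^+$ is such an initial segment.

## 1. Introduction

Ultrafilters on countable sets are assumed nonprincipal. We write $\mathcal U\le_{RK}\mathcal V$ if $\mathcal U=f(\mathcal V)$ for some function $f$. We write $\mathcal U\le_T\mathcal V$ if there is a monotone map $\mathcal V\to\mathcal U$ whose range is a base of $\mathcal U$. The first relation implies the second.

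Which partial orders embed into the P-points, assuming MA(σ-centered)? Blass [1] asked this for ordinals, and Raghavan and Shelah [14] formulated the general question implicit in his work. Counting ultrafilters and functions gives a necessary condition:

$$|P|\le 2^{\mathfrak c},\quad\text{and every element of $P$ has at most $\mathfrak c$ predecessors.}\tag{†}$$

Raghavan and Shelah asked whether (†) is sufficient. For the Rudin–Keisler order, sufficiency is Conjecture 5.8 of Kuzeljevic and Raghavan [9].

The best previous results are as follows.

- Under MA(σ-centered), Blass [1] embedded $\omega_1$ and $\mathbb R$. Raghavan and Shelah [14] embedded every order of size at most $\mathfrak c$, for both reducibilities.
- Under CH or MA, Kuzeljevic and Raghavan [8] embedded the ordinal $\mathfrak c^+$. See also Raghavan and Verner [15].
- Under CH, Rosen [16] obtained $\omega_1$ as an initial segment of the P-points. Blass [2] obtained the tree $(2^{\mathfrak c})^{<\omega_1}$ as an initial segment of the Rudin–Keisler order. For other initial structures see [3, 11].
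- Blass [1] and Kuzeljevic, Raghavan and Verner [10] proved lower-bound theorems, which restrict the possible initial segments.
- For arbitrary ultrafilters, Poliakov and Saveliev [13] embedded $[2^{\mathfrak c}]^{<\omega}$ and $[\omega_1]^{\le\omega}$ in ZFC.

Our hypothesis is

$$\operatorname{cov}(\mathcal M)=\mathfrak c=2^{<\mathfrak c},\tag{$*$}$$

where $\mathcal M$ is the meager ideal. It follows from MA(σ-centered), that is, from $\mathfrak p=\mathfrak c$, and hence from CH. It implies that $\mathfrak c$ is regular and $\mathfrak c^{<\mathfrak c}=\mathfrak c$.

For a partial order $P$, let $\mathcal D(P)$ be the set of downward closed subsets of $P$ generated by fewer than $\mathfrak c$ elements, including $\emptyset$. Order it by inclusion. Write ${\downarrow}p=\{q:q\le p\}$. The map $p\mapsto{\downarrow}p$ embeds $P$ into $\mathcal D(P)$.

**Theorem 1.** *Assume $(*)$, and let $P$ satisfy (†). There are rapid P-points $\mathcal U_A$, for $A\in\mathcal D(P)$, such that:*

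- *(a) if $A\subseteq B$, then $\mathcal U_A\le_{RK}\mathcal U_B$ by a finite-to-one map;*
- *(b) if $A\not\subseteq B$, then $\mathcal U_A\not\le_T\mathcal U_B$;*
- *(c) every ultrafilter RK-below $\mathcal U_B$ is isomorphic to $\mathcal U_A$ for some $A\subseteq B$.*

*If $\mathfrak p=\mathfrak c$, these ultrafilters can be taken to be $P_{\mathfrak c}$-points.*

**Corollary 2.** *Assume $(*)$. For a partial order $P$, each of the following is equivalent to (†):*

1. *$P$ embeds into the Rudin–Keisler order of all ultrafilters on $\omega$;*
2. *$P$ embeds into the Rudin–Keisler order of P-points;*
3. *$P$ embeds into the Tukey order of P-points.*

*In particular, the entire Rudin–Keisler order embeds into its restriction to the P-points.*

*Proof.* Sufficiency of (†) follows from Theorem 1. Necessity follows by counting. In case 3 we use (DT) below and the fact that there are only $\mathfrak c$ continuous maps on $\mathcal P(\omega)$. ∎

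**Corollary 3.** *Assume $(*)$. Both $\mathfrak c^+$ and $([2^{\mathfrak c}]^{<\mathfrak c},\subseteq)$ are isomorphic to initial segments of the Rudin–Keisler order consisting of rapid P-points.*

*Proof.* The order $\mathcal D(\mathfrak c^+)$ is an unbounded subset of $\mathfrak c^+$, so it has type $\mathfrak c^+$. For the second order, take $P$ to be an antichain of size $2^{\mathfrak c}$. ∎

Neither $\mathfrak c^++1$ nor $[2^{\mathfrak c}]^{\le\mathfrak c}$ satisfies (†), so neither can even be embedded.

**Method.** We construct the ultrafilters as types over a saturated model of finite set theory. The model is the union of an elementary chain whose terms may already have size $\mathfrak c$. Compactness therefore lets us meet $\mathfrak c$ requirements at each step, which is enough to treat all local approximations to $P$ at once. Only at the end do we identify the model with an ultrapower.

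Requirements (R2) and (R3) below are the two clauses of the Raghavan–Shelah creature norm, and the counting argument for (R3) is theirs [14]. Using canonical Ramsey theorems to control predecessors is also an established idea; see, for example, [3].

We use the finite Ramsey theorem and the following known results.

- **(MV)** Elementarily equivalent saturated models of the same cardinality are isomorphic [12].
- **(ER)** For all $l,k$ there is $m$ with the following property. For every function on the increasing $l$-tuples from $m$, there are a $k$-element set $Z\subseteq m$ and a set $J$ of positions such that two increasing tuples from $Z$ receive the same value exactly when they agree on $J$. This is the finite form of the Erdős–Rado theorem [6].
- **(DT)** If $\mathcal V$ is a P-point and $\mathcal U\le_T\mathcal V$, there is a continuous monotone $\Psi:\mathcal P(\omega)\to\mathcal P(\omega)$ mapping $\mathcal V$ onto a base of $\mathcal U$ [4].
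- **(Sel)** If $\mathcal W$ is selective and $L_k\in\mathcal W$ for $k<\omega$, there is $L\in\mathcal W$ such that $n\in L_k$ whenever $k<n$ are in $L$.

## 2. From saturated models to P-points

We work with models of $\operatorname{Th}(V_\omega,\in)$. A set or function is *internal* if it is an element of the model. Power sets and sizes of internal sets are computed in the model. Every truly finite collection of elements forms an internal set.

Functions $f,g$ have the *same kernel on* $X$ if $f(x)=f(x')\Leftrightarrow g(x)=g(x')$ for all $x,x'\in X$. For a sequence $a$ in a partial order, put ${\downarrow}a=\bigcup_i{\downarrow}a_i$.

The following is a theorem of ZFC. We prove it in Sections 3–5.

**Theorem 4.** *Let $\kappa=\kappa^{<\kappa}$ be uncountable. Let $P$ be a partial order with $|P|\le2^\kappa$ and $|{\downarrow}p|\le\kappa$ for all $p$. Let $M$ be a saturated model of $\operatorname{Th}(V_\omega,\in)$ of size $\kappa$. There are a nonempty $D\in M$ and ultrafilters $u_a$, for $a\in P^{<\kappa}$, of the Boolean algebra of internal subsets of $D$ (possibly principal), with the following properties.*

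1. *Any fewer than $\kappa$ members of $u_a$ have a common subset in $u_a$. For every nonstandard integer $\nu$, some member of $u_a$ has size at most $\nu$.*
2. *If ${\downarrow}a\subseteq{\downarrow}b$, then $f(u_b)=u_a$ for some internal $f:D\to D$.*
3. *If ${\downarrow}a\not\subseteq{\downarrow}b$ and $g:\mathcal P(D)\to D$ is internal, then $g[\mathcal P(X)]\cap Y=\emptyset$ for some $X\in u_b$ and $Y\in u_a$.*
4. *For every $b$ and every internal function $g$ on $D$, there are $a$ with ${\downarrow}a\subseteq{\downarrow}b$ and an internal $f:D\to D$ with $f(u_b)=u_a$, such that $f,g$ have the same kernel on a member of $u_b$.*

We also need a standard construction; compare [5, 7].

**Lemma 5.** *Under $(*)$ there is a selective ultrafilter $\mathcal W$ such that $V_\omega^{\,\omega}/\mathcal W$ is saturated of size $\mathfrak c$. If $\mathfrak p=\mathfrak c$, it can be taken to be a $P_{\mathfrak c}$-point.*

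*Proof.* Build an increasing $\mathfrak c$-sequence of filters with bases of size less than $\mathfrak c$, starting with the cofinite filter. There are $\mathfrak c$ tasks of the following two kinds. Treat each cofinally often.

The first kind is a function $\pi:\omega\to\omega$. If a fiber of $\pi$ meets every set in the current filter, add that fiber. Otherwise each basic set meets infinitely many fibers. In the product of the nonempty fibers, the selectors having infinite intersection with a given basic set are comeager. Since $\operatorname{cov}(\mathcal M)=\mathfrak c$, one selector works for all basic sets. Add it.

The second kind is a set $\Gamma$ of fewer than $\mathfrak c$ formulas $\varphi(x,\bar z)$, closed under conjunction, with parameters from $V_\omega^{\,\omega}$. Act only if all the sets $\{n:V_\omega\models\exists x\,\varphi(x,\bar z(n))\}$ belong to the current filter. For each basic set $B$ and each $\varphi\in\Gamma$, comeager many $y\in V_\omega^{\,\omega}$ satisfy $\varphi(y(n),\bar z(n))$ for infinitely many $n\in B$. Choose one $y$ that works for all $B,\varphi$, and add the sets $\{n:V_\omega\models\varphi(y(n),\bar z(n))\}$.

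The first tasks make the union a selective ultrafilter. The second, with the regularity of $\mathfrak c$, give saturation. If $\mathfrak p=\mathfrak c$, also add a pseudointersection of the current filter at every step. ∎

### Proof of Theorem 1 from Theorem 4

Apply Theorem 4 with $\kappa=\mathfrak c$ and $M=V_\omega^{\,\omega}/\mathcal W$. Represent $D$ by nonempty finite sets $D_n$, and put
$$\Omega=\{(n,d):n<\omega,\ d\in D_n\}.$$
For $X\subseteq\Omega$, let $X_n$ be its $n$th section and let $[X]\in M$ be the class of $(X_n)_n$. For $L\subseteq\omega$, put $X|L=\{(n,d)\in X:n\in L\}$. Define
$$\mathcal U_a=\{X\subseteq\Omega:[X]\in u_a\}.$$
This is an ultrafilter, and it is nonprincipal because $[X]=\emptyset$ for finite $X$. If $X\in\mathcal U_a$ and $L\in\mathcal W$, then $X|L\in\mathcal U_a$.

**P-points.** Given countably many $X^i\in\mathcal U_a$, use (1) to find $X\in\mathcal U_a$ with $[X]\subseteq[X^i]$ for all $i$. Choose $L\in\mathcal W$ almost contained in each set $\{n:X_n\subseteq X^i_n\}$. Then $X|L\subseteq^*X^i$ for all $i$. If $\mathcal W$ is a $P_{\mathfrak c}$-point, the same argument handles fewer than $\mathfrak c$ sets.

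**Rapidity.** Given finite sets $\Omega_k\subseteq\Omega$, we need $X\in\mathcal U_a$ with $|X\cap\Omega_k|\le k$ for all $k$. Choose $n_0<n_1<\cdots$ such that $\Omega_k\subseteq\Omega|n_j$ whenever $k<(j+1)^2$. Let $\nu(n)=j$ on $[n_j,n_{j+1})$, and let $\nu(n)=0$ below $n_0$.

By (1) and selectivity, there is $X\in\mathcal U_a$ with $|X_n|\le\nu(n)$ for all $n$, and with at most one nonempty section in each interval $[n_j,n_{j+1})$. Then $X|n_j$ has at most $j^2$ elements, which suffices.

**Reductions.** If $f=[f_n]$ and $f(u_b)=u_a$, then the finite-to-one map $\hat f(n,d)=(n,f_n(d))$ sends $\mathcal U_b$ to $\mathcal U_a$. So by (2), the isomorphism type of $\mathcal U_a$ depends only on ${\downarrow}a$. For $A\in\mathcal D(P)$, choose $a$ with ${\downarrow}a=A$ and put $\mathcal U_A=\mathcal U_a$. This proves (a).

**Tukey non-reductions.** Suppose that ${\downarrow}a\not\subseteq{\downarrow}b$ but $\mathcal U_a\le_T\mathcal U_b$. Take $\Psi:\mathcal P(\Omega)\to\mathcal P(\Omega)$ as in (DT). By uniform continuity, for each $n$ there is $\ell(n)>n$ such that $\Psi(Z)_n$ depends only on $Z|\ell(n)$.

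For finite $s\subseteq\Omega$ and $z\subseteq D_n$, put
$$\Phi_{s,n}(z)=\Psi\bigl(s\cup(\{n\}\times z)\bigr)_n.$$
Choose $g_{s,n}:\mathcal P(D_n)\to D_n$ with $g_{s,n}(z)\in\Phi_{s,n}(z)$ whenever the latter set is nonempty. Let $g_s\in M$ be the class of $(g_{s,n})_n$. By (3) and (1), there are $X\in\mathcal U_b$ and $Y\in\mathcal U_a$ such that
$$g_s[\mathcal P([X])]\cap[Y]=\emptyset\quad\text{for every finite }s\subseteq\Omega.$$

Choose $Z\in\mathcal U_b$ with $Z\subseteq X$ and $\Psi(Z)\subseteq Y$. For each finite $s\subseteq Z$, the set $L_s=\{n:g_{s,n}(Z_n)\notin Y_n\}$ belongs to $\mathcal W$. Monotonicity gives $\Phi_{s,n}(Z_n)\subseteq Y_n$. Hence $\Phi_{s,n}(Z_n)=\emptyset$ for $n\in L_s$.

By (Sel), choose $L\in\mathcal W$ with $L\subseteq L_\emptyset$ such that, whenever $k<n$ are in $L$, we have $n\ge\ell(k)$ and $n\in L_s$ for all $s\subseteq Z|(k+1)$. For $n\in L$, taking $s=Z|(L\cap n)$ gives
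$$\Psi(Z|L)_n=\Phi_{s,n}(Z_n)=\emptyset.$$
Thus $\Psi(Z|L)$ and $\Omega|L$ are disjoint members of $\mathcal U_a$. This contradiction proves (b).

**Predecessors.** Let $G:\Omega\to\omega$ be such that $G(\mathcal U_b)$ is nonprincipal. Put $g_n(d)=G(n,d)$. Apply (4) to $[g_n]$, obtaining $a$ and $f=[f_n]$. There is $X\in\mathcal U_b$ such that $f_n,g_n$ have the same kernel on $X_n$ for every $n$. Since $\mathcal U_b$ is a P-point, we may assume that $G$ is finite-to-one on $X$.

Each set $g_k[X_k]$ then meets only finitely many of the sets $g_n[X_n]$. By (Sel), there is $L\in\mathcal W$ such that the sets $g_n[X_n]$, $n\in L$, are pairwise disjoint. Now $G$ and $\hat f$ have the same kernel on $X|L$. Therefore $G(\mathcal U_b)\cong\hat f(\mathcal U_b)=\mathcal U_a$, proving (c). ∎

## 3. Approximating the partial order

Fix $\kappa$ and $P$ as in Theorem 4. Note that $\kappa$ is regular.

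### Local types

Choose distinct labels $\eta_q\in2^\kappa$ for $q\in P$. Choose maps $d_\xi:P\to P$, for $\xi<\kappa$, such that
$$\{d_\xi(q):\xi<\kappa\}={\downarrow}q.$$
For $A\subseteq P$ and $\beta<\kappa$, let $K_\beta(A)$ be the closure of $A$ under the maps $d_\xi$, $\xi<\beta$. Write $K_\beta(q)$ for $K_\beta(\{q\})$, so that $K_\beta(A)=\bigcup_{q\in A}K_\beta(q)$.

If $|A|<\kappa$, the sets $K_\beta(A)$ have size less than $\kappa$, increase continuously with $\beta$, and exhaust the downward closure of $A$. Say that $\beta$ *separates* $A$ if $r\mapsto\eta_r{\restriction}\beta$ is injective on $K_\beta(A)$.

**Lemma 6.** *If $|A|<\kappa$, the ordinals separating $A$ contain a club in $\kappa$.*

*Proof.* For each $\gamma<\kappa$, choose $\gamma'<\kappa$ such that the labels restricted to $\gamma'$ are distinct on $K_\gamma(A)$. Every nonzero limit ordinal closed under $\gamma\mapsto\gamma'$ separates $A$. ∎

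Let $P_\beta$ be the set of $q$ such that $\beta$ separates $\{q\}$. If $q\in P_\beta$, then $K_\beta(q)\subseteq P_\beta$. For $q\in P_\beta$, let $\tau_\beta(q)$ be the isomorphism type of $K_\beta(q)$ equipped with:

- the distinguished point $q$;
- the maps $d_\xi$, for $\xi<\beta$;
- the predicates $\{r:\eta_r(\xi)=1\}$, for $\xi<\beta$.

Let $T_\beta$ be the set of these types. We regard the sets $T_\beta$ as pairwise disjoint. Since $\kappa^{<\kappa}=\kappa$, we have $|T_\beta|\le\kappa$. The type $\tau_\beta(r)$ determines $\eta_r{\restriction}\beta$, so $\tau_\beta$ is injective on $K_\beta(A)$ whenever $\beta$ separates $A$.

Order $T_\beta$ by declaring $s\le\tau_\beta(q)$ if $s\in\tau_\beta[K_\beta(q)]$. This is well defined, reflexive and transitive. For antisymmetry, suppose that $p\in K_\beta(q)$ and that some $r\in K_\beta(p)$ has the type of $q$. Injectivity gives $r=q$, so $q\le p\le q$.

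Thus $\tau_\beta$ maps $K_\beta(q)$ bijectively onto ${\downarrow}\tau_\beta(q)$. Here and below, ${\downarrow}t$ for $t\in T_\beta$ is computed in $T_\beta$. In particular, $|{\downarrow}t|<\kappa$.

### Admissible structures

For $\alpha\le\kappa$, an *$\alpha$-structure* is a set with partial unary operations $e_s$, for $s\in\bigcup_{\beta<\alpha}T_\beta$. A *morphism* is a map $\phi$ such that $e_s(\phi(x))$ is defined exactly when $e_s(x)$ is, and then $e_s(\phi(x))=\phi(e_s(x))$. Morphisms need not be injective.

Make $P$ into a $\kappa$-structure as follows. For $s\in T_\beta$, the value $e_s(q)$ is defined when $q\in P_\beta$ and $s\le\tau_\beta(q)$. It is the unique element of $K_\beta(q)$ of type $s$.

For $q\in P_\gamma$, the set $K_\gamma(q)$ is closed under $e_s$ for all $s\in T_\beta$ with $\beta\le\gamma$. An isomorphism $\pi$ witnessing $\tau_\gamma(q)=\tau_\gamma(q')$ restricts to an isomorphism $K_\beta(p)\to K_\beta(\pi p)$ for each $p\in K_\gamma(q)$ and $\beta\le\gamma$. So $\pi$ preserves membership in $P_\beta$, the types $\tau_\beta$, and these operations $e_s$. Consequently
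$$e_s(\tau_\gamma(q))=\tau_\gamma(e_s(q))$$
defines a $(\gamma+1)$-structure on $T_\gamma$, where the left side is defined exactly when the right side is. It has these properties:

- Whenever $e_s(t)$ is defined, $e_s(t)\le t$.
- For $s,t\in T_\gamma$, the value $e_s(t)$ is defined exactly when $s\le t$, and then equals $s$.
- The map $\tau_\gamma:K_\gamma(q)\to{\downarrow}\tau_\gamma(q)$ is an isomorphism of $(\gamma+1)$-structures.

For an $\alpha$-structure $Q$ and $\beta<\alpha$, let $Q_\beta$ be the set of points at which some $e_s$ with $s\in T_\beta$ is defined.

**Definition.** An $\alpha$-structure $Q$ is *admissible* if, for every $\beta<\alpha$ and $x\in Q_\beta$, there are $t\in T_\beta$ and a morphism of $(\beta+1)$-structures $\iota:{\downarrow}t\to Q$ with $\iota(t)=x$.

In this situation, for $s\in T_\beta$, the value $e_s(x)$ is defined exactly when $s\le t$, and it equals $\iota(s)$. So $t$ and $\iota$ are unique. Write $\tau_\beta(x)=t$. For $r\le s\le t$ we have
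$$e_t(x)=x,\qquad\tau_\beta(e_s(x))=s,\qquad e_r(e_s(x))=e_r(x).$$

The structure $P$ is admissible, and the notation agrees with that already introduced. Reducts, substructures and disjoint unions of admissible structures are admissible. Hence each ${\downarrow}t$, for $t\in T_\gamma$, is an admissible $(\gamma+1)$-structure. By composing morphisms we also obtain:

**(A)** *An $\alpha$-structure covered by images of admissible $\alpha$-structures under morphisms is admissible.*

### Sequences

Put $S_\beta=T_\beta^{<\kappa}$, so $|S_\beta|\le\kappa$. Regard these sets as pairwise disjoint, each with its own copy of the empty sequence. Write $S_{<\alpha}=\bigcup_{\beta<\alpha}S_\beta$.

Let $Q$ be an admissible $\alpha$-structure and let $\beta<\alpha$. A sequence $a\in Q^{<\kappa}$ is *$\beta$-active* if all its entries lie in $Q_\beta$ and
$$e_s(a_i)=e_s(a_j)\quad\text{whenever $s\in T_\beta$ and both sides are defined.}$$
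Its type is $\sigma=\tau_\beta(a)=(\tau_\beta(a_i))_i\in S_\beta$.

For such $a$ and $s\in{\downarrow}\sigma$, let $e_s(a)$ be the common value of those $e_s(a_i)$ that are defined. For $\rho\in S_\beta$ with ${\downarrow}\rho\subseteq{\downarrow}\sigma$, put
$$e_\rho(a)=(e_{\rho_i}(a))_i.$$
In all other cases $e_\rho(a)$ is undefined.

The sequence $e_\rho(a)$ is $\beta$-active of type $\rho$, and $e_\sigma(a)=a$. For $\rho'\in S_\beta$, we have $e_{\rho'}(e_\rho(a))=e_{\rho'}(a)$ whenever the left side is defined. A morphism between admissible structures, applied entrywise, preserves every relation $e_\rho(a)=b$.

In $P$, a sequence is $\beta$-active whenever $\beta$ separates its range.

## 4. The elementary chain

Let $M_0$ be a countable proper elementary extension of $(V_\omega,\in)$. Let $D\in M_0$ be a nonstandard integer, viewed as the set of its predecessors.

We build a continuous elementary chain $(M_\alpha)_{\alpha\le\kappa}$ of models of size at most $\kappa$. For each $\sigma\in S_\alpha$, the model $M_{\alpha+1}$ will contain a set $X_\sigma\subseteq D$ and a function $f_\sigma:D\to D$. We maintain the following invariant.

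**$(\mathrm I_\alpha)$** For every admissible $\alpha$-structure $Q$, every finite $F\subseteq Q^{<\kappa}$ and every finite $\Sigma\subseteq S_{<\alpha}$, there is an injection $h$ from $F$ to the elements of $D$ in $M_\alpha$ such that, for $a,b\in F$ and $\rho\in\Sigma$,
$$e_\rho(a)=b\quad\Longrightarrow\quad h(b)\in X_\rho\ \text{ and }\ f_\rho(h(a))=h(b).\tag{4.1}$$

Each instance of this invariant is a first-order sentence about $D$ and finitely many $X_\rho,f_\rho$. It therefore persists in elementary extensions. The invariant holds at $0$ because $D$ has infinitely many elements. It passes to limits, including $\kappa$, by taking a reduct of $Q$.

**Lemma 7.** *Suppose $\alpha<\kappa$ and $(\mathrm I_\alpha)$ holds. There are $M_{\alpha+1}\succ M_\alpha$ of size $\kappa$ and elements $X_\sigma,f_\sigma$, for $\sigma\in S_\alpha$, satisfying $(\mathrm I_{\alpha+1})$ and the following conditions for every $\sigma\in S_\alpha$.*

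- **(C1)** *$|X_\sigma|\le\nu$ for every nonstandard integer $\nu\in M_\alpha$.*
- **(C2)** *For every $A\subseteq D$ in $M_\alpha$, either $X_\sigma\subseteq A$ or $X_\sigma\cap A=\emptyset$.*
- **(C3)** *If $\rho\in S_\alpha$, ${\downarrow}\rho\not\subseteq{\downarrow}\sigma$, and $g:\mathcal P(D)\to D$ is in $M_\alpha$, then $g[\mathcal P(X_\sigma)]\cap X_\rho=\emptyset$.*
- **(C4)** *For every function $g\in M_\alpha$ with domain $D$, there is $\rho=\rho(g,\sigma)\in S_\alpha$ with ${\downarrow}\rho\subseteq{\downarrow}\sigma$ such that $g,f_\rho$ have the same kernel on $X_\sigma$.*

*Proof.* Write $T=T_\alpha$ and $\tau=\tau_\alpha$. Introduce new constants $X_\sigma,f_\sigma$ for $\sigma\in S_\alpha$.

The sentences expressing $(\mathrm I_{\alpha+1})$ form a set. Choose an admissible structure giving rise to each sentence, and take their disjoint union. We obtain a single admissible $(\alpha+1)$-structure $Q$ that gives rise to all these sentences.

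**Step 1: an auxiliary structure.** Let
$$B=\{(t,w):t\in T,\ w\in\omega^{{\downarrow}t}\},\qquad Q^*=B\sqcup\bigl((Q\setminus Q_\alpha)\times\omega^{Q_\alpha}\bigr).$$
For each $\lambda:Q_\alpha\to\omega$, define $\phi_\lambda:Q\to Q^*$ by
$$\phi_\lambda(x)=\begin{cases}\bigl(\tau(x),\ (\lambda(e_s(x)))_{s\le\tau(x)}\bigr)&\text{if }x\in Q_\alpha,\\(x,\lambda)&\text{otherwise.}\end{cases}$$
Make $Q^*$ an $\alpha$-structure by setting
$$e_r(t,w)=\bigl(e_r(t),\,w{\restriction}{\downarrow}e_r(t)\bigr),\qquad e_r(x,\lambda)=\phi_\lambda(e_r(x)).$$
Each left side is defined exactly when its right side is.

For $(t,w)\in B$, the map $j_{t,w}:s\mapsto(s,w{\restriction}{\downarrow}s)$ is a morphism of $\alpha$-structures from ${\downarrow}t$ to $Q^*$.

Each $\phi_\lambda$ is also a morphism of $\alpha$-structures. At points outside $Q_\alpha$, this holds by definition. For $x\in Q_\alpha$, take $t=\tau(x)$ and $\iota:{\downarrow}t\to Q$ from admissibility. Then $\phi_\lambda\circ\iota=j_{t,\lambda\circ\iota}$. Since $\iota$ and $j_{t,\lambda\circ\iota}$ are morphisms, $\phi_\lambda$ satisfies the morphism condition at $x=\iota(t)$.

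The images of these maps cover $Q^*$, so $Q^*$ is admissible by (A). By $(\mathrm I_\alpha)$ and compactness, there are $N\succ M_\alpha$ and an injection $h$ from all of $(Q^*)^{<\kappa}$ to the elements of $D$ in $N$, satisfying (4.1) for every $\rho\in S_{<\alpha}$. We place no bound on the size of $N$.

For $\sigma\in S_\alpha$ and $v\in\omega^T$, define
$$y_\sigma(v)=h\Bigl(\bigl((\sigma_i,v{\restriction}{\downarrow}\sigma_i)\bigr)_i\Bigr).$$
Since $h$ is injective,
$$y_\sigma(v)=y_\sigma(v')\iff v{\restriction}{\downarrow}\sigma=v'{\restriction}{\downarrow}\sigma.\tag{4.2}$$

**Step 2: finite boxes.** Let $I\subseteq T$ be finite and $n\ge1$. An *$(I,n)$-box* is a set $H=\prod_{s\in T}H_s\subseteq\omega^T$ with $|H_s|=n$ for $s\in I$ and $|H_s|=1$ otherwise. The sets $y_\sigma[H]$ are finite, hence internal to $N$.

For parameters as in (C2), (C3) and (C4), respectively, consider these requirements on a box $H$:

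- **(R2)** $y_\sigma[H]$ is contained in $A$ or disjoint from $A$.
- **(R3)** $g[\mathcal P(y_\sigma[H])]\cap y_\rho[H]=\emptyset$.
- **(R4)** For $v,v'\in H$, we have $g(y_\sigma(v))=g(y_\sigma(v'))$ exactly when $v,v'$ agree on $J(g,\sigma)$.

*Claim. The sets $J(g,\sigma)\subseteq{\downarrow}\sigma$ can be chosen so that, for every finite set of requirements and all $I,n$, some $(I,n)$-box meets those requirements.*

Every requirement passes to subboxes. Also, an $(I',n')$-box contains an $(I,n)$-box whenever $I\subseteq I'$ and $n\le n'$.

First fix a finite set of requirements and $I,n$, and allow the sets $J(g,\sigma)$ to depend on these data. Enlarge $I$ to meet ${\downarrow}\rho\setminus{\downarrow}\sigma$ for each listed requirement (R3). It suffices to show the following for each listed requirement and each $k$: for some $m$, every $(I,m)$-box contains an $(I,k)$-box meeting that requirement. We can then start with a large box and treat the requirements successively.

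For (R4), list $I\cap{\downarrow}\sigma$ as $s_1,\dots,s_l$ and identify each factor $H_{s_i}$ with $m$. By (4.2), the function $g\circ y_\sigma$ on $H$ is a function on $m^l$. Apply (ER) to its restriction to increasing tuples, obtaining a canonical set of size $lk$. Split that set into $l$ consecutive blocks of size $k$ and use these as the new factors. Shrink the other factors indexed by $I$ arbitrarily to size $k$. The positions supplied by (ER) give $J(g,\sigma)$. If $l=0$, the function is constant and we take $J(g,\sigma)=\emptyset$.

For (R2), use the same argument with the ordinary Ramsey theorem.

For (R3), choose $s\in I\cap({\downarrow}\rho\setminus{\downarrow}\sigma)$. Shrink all other factors indexed by $I$ to size $k$. Now $y_\sigma[H]$ does not depend on $H_s$ and has at most $k^{|I|}$ elements. So $g[\mathcal P(y_\sigma[H])]$ has at most $2^{k^{|I|}}$ elements. By (4.2), the value $y_\rho(v)$ determines $v(s)$. Deleting at most $2^{k^{|I|}}$ values from $H_s$ therefore ensures (R3), and $m=k+2^{k^{|I|}}$ suffices.

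It remains to make the choice of $J$ uniform. Consider the compact space $\prod_{(g,\sigma)}2^{{\downarrow}\sigma}$ of all choices. For a finite set of requirements and $I,n$, the choices admitting a suitable $(I,n)$-box form a nonempty set. This set is closed, because membership depends only on finitely many of the finite sets $J(g,\sigma)\cap I$. It decreases when the set of requirements, $I$, or $n$ increases. These closed sets thus have the finite intersection property, and any point in their intersection proves the claim.

Fix such a choice. Since $|{\downarrow}\sigma|<\kappa$, we can choose $\rho(g,\sigma)\in S_\alpha$ enumerating $J(g,\sigma)$. With this choice, every instance of (C1)–(C4) is a first-order sentence.

**Step 3: finite satisfiability.** Consider the theory consisting of:

- the elementary diagram of $M_\alpha$;
- the sentences $X_\sigma\subseteq D$ and $f_\sigma:D\to D$, for $\sigma\in S_\alpha$;
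- all instances of (C1)–(C4) and $(\mathrm I_{\alpha+1})$.

We show that any finite part can be satisfied in $N$.

Let $\Sigma\subseteq S_\alpha$ be the finite set of indices of the new constants occurring in that part. Let $F\subseteq Q^{<\kappa}$ be finite and contain the sequences involved in its instances of $(\mathrm I_{\alpha+1})$. Add all defined values $e_\rho(a)$ with $a\in F$ and $\rho\in\Sigma$. The resulting set, still called $F$, is finite and closed under these operations.

For each two distinct members of $F$ of equal length, choose a position where they differ. Put their two entries at that position into a finite set $E\subseteq Q$. Let $I=\tau[E\cap Q_\alpha]$ and $n=|E|+1$. By the claim, choose an $(I,n)$-box $H$ meeting the requirements that correspond to our finitely many instances of (C2)–(C4).

Choose $\lambda:Q_\alpha\to\omega$ such that $\lambda(x)\in H_{\tau(x)}$ for all $x$, and such that distinct points of $E\cap Q_\alpha$ of the same type receive distinct values. For $x\in Q_\alpha$, the point $\phi_\lambda(x)$ records both $\tau(x)$ and $\lambda(x)$. Hence $\phi_\lambda$ is injective on $E$, and its entrywise extension is injective on $F$. Thus
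$$h'(a)=h(\phi_\lambda(a))$$
defines an injection on $F$. Since $\phi_\lambda$ is a morphism, $h'$ satisfies (4.1) for all $\rho\in S_{<\alpha}$.

For $\sigma,\rho\in\Sigma$, interpret the new constants by
$$X_\sigma=\{h'(a):a\in F\text{ is $\alpha$-active of type }\sigma\},\qquad f_\rho(h'(a))=h'(e_\rho(a)).$$
The second formula applies when $a\in F$ and $e_\rho(a)$ is defined. Let $f_\rho$ be the identity elsewhere on $D$. It is well defined because $h'$ is injective, and internal because it is a finite modification of the identity.

Now $h'$ also satisfies (4.1) for $\rho\in\Sigma$. So the required instances of $(\mathrm I_{\alpha+1})$ hold. Condition (C1) holds because $X_\sigma$ is truly finite.

For $a\in F$ that is $\alpha$-active of type $\sigma$, choose $v_a\in H$ with
$$v_a(s)=\lambda(e_s(a))\quad\text{for }s\in{\downarrow}\sigma.$$
Then $h'(a)=y_\sigma(v_a)$. Hence $X_\sigma\subseteq y_\sigma[H]$, and (R2) and (R3) give the required instances of (C2) and (C3).

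Finally, consider an instance of (C4), with $\rho=\rho(g,\sigma)\in\Sigma$. Let $a,b\in F$ be $\alpha$-active of type $\sigma$. If $e_\rho(a)=e_\rho(b)$, then $v_a,v_b$ agree on $J(g,\sigma)$. Otherwise, by the choice of $E$, there is a position $i$ such that $e_{\rho_i}(a)$ and $e_{\rho_i}(b)$ are distinct points of $E$. Both have type $\rho_i$, so $v_a(\rho_i)\ne v_b(\rho_i)$. Thus (R4) gives
$$g(h'(a))=g(h'(b))\iff e_\rho(a)=e_\rho(b)\iff f_\rho(h'(a))=f_\rho(h'(b)).$$
This is (C4).

The theory is therefore consistent. Its language has size at most $\kappa$, so it has a model of size $\kappa$. ∎

At each successor step, enlarge the model from Lemma 7 elementarily so that it also realizes every 1-type over every subset of $M_\alpha$ of size less than $\kappa$. There are at most $\kappa^{<\kappa}=\kappa$ such types, so the size can remain $\kappa$. All the conditions are preserved.

Since $\kappa$ is regular, the union $M_\kappa$ is saturated of size $\kappa$.

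## 5. Proof of Theorem 4

By (MV), we may assume $M=M_\kappa$. For $a\in P^{<\kappa}$, let $C(a)$ be the set of $\beta<\kappa$ such that $a$ is $\beta$-active. It contains a club by Lemma 6. For $\beta\in C(a)$, write $X_a^\beta=X_{\tau_\beta(a)}$.

Apply $(\mathrm I_\kappa)$ to the admissible structure $P$ and $F=\{a\}$. Since $e_{\tau_\beta(a)}(a)=a$, the sets $X_a^\beta$ have the finite intersection property. If $\beta<\gamma$ are in $C(a)$, then $X_a^\beta\in M_\gamma$, so (C2) gives $X_a^\gamma\subseteq X_a^\beta$.

Let $u_a$ be the filter of internal subsets of $D$ generated by this decreasing sequence. Every internal subset of $D$ lies in $M_\beta$ for some $\beta\in C(a)$. So (C2) makes $u_a$ an ultrafilter.

**Property (1).** This follows from the regularity of $\kappa$ and (C1).

**Property (2).** First observe that
$$e_\rho(b)=a\quad\Longrightarrow\quad f_\rho(u_b)=u_a.\tag{5.1}$$
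Indeed, let $\beta\in C(b)$ and $\gamma\in C(a)$. Apply $(\mathrm I_\kappa)$ with $F=\{a,b\}$ and $\Sigma=\{\rho,\tau_\beta(b),\tau_\gamma(a)\}$. It gives a point of $X_b^\beta\cap f_\rho^{-1}[X_a^\gamma]$. Thus $f_\rho^{-1}[X_a^\gamma]$ meets every member of $u_b$, and so belongs to $u_b$.

Now suppose ${\downarrow}a\subseteq{\downarrow}b$. By regularity, every entry of $a$ lies in $K_\beta(\operatorname{ran}b)$ for all sufficiently large $\beta$. Choose such a $\beta$ separating $\operatorname{ran}b$. Then $a$ is $\beta$-active and $e_{\tau_\beta(a)}(b)=a$. Apply (5.1).

**Property (3).** Suppose $a_i\notin{\downarrow}b$, and let $g$ be given. Choose $\beta$ separating $\operatorname{ran}a\cup\operatorname{ran}b$ with $g\in M_\beta$. Since $a_i\notin K_\beta(\operatorname{ran}b)$, injectivity of $\tau_\beta$ on $K_\beta(\operatorname{ran}a\cup\operatorname{ran}b)$ gives $\tau_\beta(a_i)\notin{\downarrow}\tau_\beta(b)$. By (C3),
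$$g[\mathcal P(X_b^\beta)]\cap X_a^\beta=\emptyset.$$

**Property (4).** Given $b$ and $g$, choose $\beta\in C(b)$ with $g\in M_\beta$. Put $\rho=\rho(g,\tau_\beta(b))$ and $a=e_\rho(b)$. Then ${\downarrow}a\subseteq{\downarrow}b$. By (5.1), $f_\rho(u_b)=u_a$. By (C4), $g$ and $f_\rho$ have the same kernel on $X_b^\beta$.

This proves Theorem 4, and with it Theorem 1. ∎

## References

1. A. Blass, *The Rudin–Keisler ordering of P-points*, Trans. Amer. Math. Soc. 179 (1973), 145–166.
2. A. Blass, *Some initial segments of the Rudin–Keisler ordering*, J. Symbolic Logic 46 (1981).
3. N. Dobrinen, J. G. Mijares and T. Trujillo, *Topological Ramsey spaces from Fraïssé classes, Ramsey-classification theorems, and initial structures in the Tukey types of p-points*, Arch. Math. Logic 56 (2017).
4. N. Dobrinen and S. Todorcevic, *Tukey types of ultrafilters*, Illinois J. Math. 55 (2011); arXiv:1110.4153.
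5. E. Ellentuck and R. v. B. Rucker, *Martin's axiom and saturated models*, Proc. Amer. Math. Soc. 34 (1972), 243–249.
6. P. Erdős and R. Rado, *A combinatorial theorem*, J. London Math. Soc. 25 (1950), 249–255.
7. D. H. Fremlin and P. J. Nyikos, *Saturating ultrafilters on N*, J. Symbolic Logic 54 (1989), 708–718.
8. B. Kuzeljevic and D. Raghavan, *A long chain of P-points*, arXiv:1607.07188.
9. B. Kuzeljevic and D. Raghavan, *Order structure of P-point ultrafilters and their relatives*, arXiv:2404.03238.
10. B. Kuzeljevic, D. Raghavan and J. L. Verner, *Lower bounds of sets of P-points*, arXiv:2204.12203.
11. C. Laflamme, *Forcing with filters and complete combinatorics*, Ann. Pure Appl. Logic 42 (1989).
12. M. Morley and R. Vaught, *Homogeneous universal models*, Math. Scand. 11 (1962), 37–57.
13. N. L. Poliakov and D. I. Saveliev, *On embedding of partially ordered sets in $(\beta\omega,\le_{RK})$*, arXiv:2511.19354.
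14. D. Raghavan and S. Shelah, *On embedding certain partial orders into the P-points under Rudin–Keisler and Tukey reducibility*, Trans. Amer. Math. Soc. 369 (2017), 4433–4455.
15. D. Raghavan and J. L. Verner, *Chains of P-points*, arXiv:1801.02410.
16. N. I. Rosen, *P-points with countably many constellations*, Trans. Amer. Math. Soc. 290 (1985).
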